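\documentclass[12pt,a4paper]{article}
\usepackage{a4wide,amssymb,amsmath,amsthm}
\allowdisplaybreaks

\newcommand{\NN}{\mathbb N}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathcal E}
\newcommand{\DD}{\mathcal D}
\newcommand{\SSS}{\mathcal S}
\newcommand{\FF}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\GG}{\mathcal G}
\newcommand{\supp}{\mathrm{supp\,}}
\newcommand{\jb}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{Anti-Wick and Weyl quantization on ultradistribution spaces:
a direct approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Short proofs are given for the theorems of Pilipovi\'c and Prangoski which
relate the Anti-Wick and the Weyl quantization of global symbols of infinite
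order, in the Beurling and in the Roumieu case. An Anti-Wick symbol of a Weyl
operator is obtained, modulo a regularizing operator, by convolution with one
fixed function, and no asymptotic series has to be summed. Their description
of the ultradistributions convolvable with a gaussian kernel is derived
directly from the definition of the convolution.
\end{abstract}

\section*{Introduction}

The Anti-Wick operator with symbol $a$ is the Weyl operator with symbol $g*a$,
where $g=\pi^{-d}e^{-|\cdot|^2}$ on $\RR^{2d}$. For Schwartz distributions this
relation and its consequences are classical (see \cite{Berezin}, \cite{NR},
\cite{Shubin}). Pilipovi\'c and Prangoski \cite{PP} developed the theory for
ultradistributions and obtained two main results. The first
\cite[Theorems 3.1 and 3.2]{PP} is that, on the symbol classes of
\cite{BojanS}, the two quantizations give the same operators modulo
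regularizing ones. It was later used in \cite{PPV} to prove semi-boundedness of
operators of infinite order. The second \cite[Theorem 4.3]{PP} determines the
domain and the range of the convolution with $e^{s|\cdot|^2}$, and extends a
theorem of Wagner \cite{Wagner}. We prove both results here in their full
generality.

In \cite{PP} the Anti-Wick symbol is constructed by summing a sequence of formal
series, uniformly in the index, and then summing the series formed by these
sums. We use instead the formula
\[
a=\chi(D)e^{-\Delta/4}b,
\]
where $\chi$ is a cutoff function equal to $1$ near the origin. Then
$g*a=\chi(D)b$, and one only has to show that $a$ is a symbol and that
$b-\chi(D)b$ is a test function. Both facts, and the asymptotic expansion of
$g*a$ as well, are special cases of one estimate, lemma \ref{main}. Dividing a
cutoff function by the Fourier transform of the gaussian is a familiar device in
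statistics, where it gives the deconvolution kernels of Stefanski and Carroll
\cite{SC}. Our observation is that, on these symbol classes, a fixed cutoff
already leaves a regularizing error. For exact Anti-Wick symbols in other spaces
see \cite{ALN} and \cite{AN}, and for expansions of Wick operators into
Anti-Wick operators see \cite{TTW}.

The proof of the second result in \cite{PP} relies on the equivalence of several
definitions of the convolution, on structure theorems for tempered
ultradistributions and for convolutors, and on the theory of the Laplace
transform from \cite{BojanL}. None of these is needed below. We keep the
factorization of $e^{s|z-x|^2}$ used in \cite{Wagner} and \cite{PP}. The
necessary condition is obtained in \cite{PP}, and for more general kernels in
\cite{PPVu}, by estimating all derivatives of the reciprocal of a regularization
of the kernel. We obtain it by applying the definition of the convolution to the
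translates of one test function. Measuring growth on translates is an idea of
Schwartz \cite{Schwartz}; results of the type of lemma \ref{decay} for general
weighted spaces of ultradistributions can be found in \cite{DV}. The contour
shift by which we invert the Laplace transform is the classical Paley--Wiener
argument.

\textbf{Section 1} lists the standard facts that we use and \textbf{Section 2}
recalls the symbol classes. The two quantizations are compared in
\textbf{Section 3}. \textbf{Section 4}, which depends only on Section 1, treats
the convolution with the gaussian kernel.

\section{Preliminaries}

We write $\jb{x}=(1+|x|^2)^{1/2}$, $D=-i\partial$, $z^2=\sum_jz_j^2$ for a
complex vector $z$, and $\hat f(\xi)=\FF f(\xi)=\int e^{-ix\xi}f(x)dx$. The
letter $C$ stands for constants which may change from line to line.

Let $M_p$ and $A_p$ be positive sequences with $M_0=A_0=1$, both of which
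satisfy Komatsu's conditions

$(M.1)$ $M_p^2\leq M_{p-1}M_{p+1}$;

$(M.2)$ $M_{p+q}\leq c_0H^{p+q}M_pM_q$ for some $c_0,H\geq1$;

$(M.3)'$ $\sum_pM_{p-1}/M_p<\infty$.

\noindent We use the same $c_0$ and $H$ for both. As in \cite{PP}, $M_p$ is also
assumed to satisfy the stronger condition $(M.3)$ of \cite{K1}, although this
does not enter our estimates. Put $M_\alpha=M_{|\alpha|}$,
$A_\alpha=A_{|\alpha|}$, and define the associated function by
$e^{M(t)}=\sup_{p\in\NN}t^p/M_p$. Then (see \cite{K1})
\begin{equation}\label{seq}
M_pM_q\leq M_{p+q},\qquad p!\leq C_\varepsilon\varepsilon^pM_p
\quad\mbox{for every }\varepsilon>0,
\end{equation}
the same holds for $A_p$, and
\begin{equation}\label{ass}
2M(t)\leq M(Ht)+\ln c_0,\qquad M(t+t')\leq M(2t)+M(2t').
\end{equation}
Moreover, $\ln t=o(M(t))$ and $M(t)=o(t)$ as $t\to\infty$.

The symbol $*$ stands for $(M_p)$, resp.\ $\{M_p\}$. A smooth function $f$
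belongs to $\EE^*$ if on each compact set
$|D^\alpha f|\leq C_hh^{|\alpha|}M_\alpha$ for every, resp.\ for some, $h>0$.
This is an algebra which contains the real analytic functions and is invariant
under affine changes of variables. Its elements with compact support form
$\DD^*$, those supported by a given compact set $K$ form the barrelled space
$\DD^*_K$, and $\DD'^*$ is the dual of $\DD^*$. By $(M.3)'$ there are cutoff
functions in $\DD^{(M_p)}$ and in $\DD^{(A_p)}$. For these facts, and for
Fubini's theorem for tensor products, see \cite{K1}, \cite{K2}.

The space $\SSS^*$ consists of the smooth $\varphi$ such that
\[
\sup_{\alpha,x}m^{|\alpha|}|D^\alpha\varphi(x)|e^{M(m|x|)}/M_\alpha<\infty
\]
for every, resp.\ for some, $m>0$. It contains $\DD^*$ as a dense subspace, and
linear changes of variables and (partial) Fourier transforms are automorphisms
of $\SSS^*$ and of its dual $\SSS'^*$ (see \cite{CKP}).

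Throughout, $r=(r_j)$ denotes a positive sequence which is constant in the
$(M_p)$ case and increases to infinity in the $\{M_p\}$ case. Put
$R_p=r_1\cdots r_p$, $R_0=1$ and
\[
\sigma_{r,k}(f)=\sup_{\alpha,x}
\frac{e^{-k|x|}|D^\alpha f(x)|}{R_{|\alpha|}M_\alpha},\qquad k\in\RR.
\]
The norms $\sigma_{r,0}$ are continuous on $\SSS^*$, and they form a directed
family which generates the topology of each $\DD^*_K$ (see \cite{K3} for the
$\{M_p\}$ case). Since $R_pR_q\leq R_{p+q}$, the Leibniz rule gives
\begin{equation}\label{leib}
\sigma_{2r,k+k'}(f_1f_2)\leq\sigma_{r,k}(f_1)\,\sigma_{r,k'}(f_2).
\end{equation}

\section{The symbol classes}

Put $n=2d$ and denote the points of $\RR^n$ by $X=(x,\xi)$, $Y$, $Z$. As in
\cite{PP}, fix $0<\rho\leq1$ such that $A_p\leq CL^pM_p^\rho$ for some $L>0$. In
particular $A_p\leq CL^pM_p$. For $h,m>0$ and $p\in\NN$ let
\[
\Omega_{h,m}(p,X)=h^pA_p\jb{X}^{-\rho p}e^{M(m\jb{X})},\qquad
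\|a\|_{h,m}=\sup_{\gamma,X}\frac{|D^\gamma a(X)|}{\Omega_{h,m}(|\gamma|,X)}.
\]
We say that an estimate holds \emph{in the class $*$} if there is $m$ such that
it holds for every $h$, resp.\ there is $h$ such that it holds for every $m$,
with a constant depending on $h$ and $m$. This notion is not affected when $h$
and $m$ are multiplied by a fixed number. The space
$\Gamma^*=\Gamma^{*,\infty}_{A_p,A_p,\rho}(\RR^{2d})$ consists of the smooth $a$
for which $\|a\|_{h,m}<\infty$ in the class $*$.

For $b\in\Gamma^*$ and smooth $p_j$, the series $\sum_jp_j$ belongs to the space
of formal series $FS^{*,\infty}_{A_p,A_p,\rho}(\RR^{2d})$ and
$b\sim\sum_jp_j$ there, provided that, in the class $*$ and uniformly in
$N,\gamma,X$,
\begin{equation}\label{asym}
|D^\gamma p_N(X)|+\Big|D^\gamma\Big(b-\sum_{j<N}p_j\Big)(X)\Big|
\leq C\,\Omega_{h,m}(|\gamma|+2N,X).
\end{equation}
The definitions in \cite{BojanS} and \cite{PP} ask for (\ref{asym}) only outside
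a bounded set which grows with $N$; we will obtain it on all of $\RR^n$. They
are written with $e^{M(m|x|)+M(m|\xi|)}$ in place of $e^{M(m\jb{X})}$ and, for
$\gamma=(\beta,\alpha)$, with $A_\alpha A_\beta A_N^2$ in place of
$A_{|\gamma|+2N}$. By $(M.2)$, (\ref{seq}) and (\ref{ass}), this only changes $h$
and $m$ by fixed factors.

The Weyl operator with symbol $b\in\SSS'^*(\RR^n)$ is defined, for
$u,v\in\SSS^*(\RR^d)$, by
\[
\jb{b^wu,\overline v}=(2\pi)^{-d}\jb{b,W(u,v)},\qquad
W(u,v)(x,\xi)=\int e^{-it\xi}u(x+t/2)\overline{v(x-t/2)}\,dt;
\]
note that $W(u,v)\in\SSS^*(\RR^n)$. The operators with symbols in
$\SSS^*(\RR^n)$, or equivalently with kernels in $\SSS^*(\RR^n)$, are called
\emph{$*$-regularizing}. We will recognize them by the usual optimization over
the order of a remainder.

\begin{lemma}\label{small}
If $|D^\gamma f(X)|\leq C\,\Omega_{h,m}(|\gamma|+N,X)$ in the class $*$,
uniformly in $N\in\NN$, $\gamma$ and $X$, then $f\in\SSS^*(\RR^n)$.
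\end{lemma}
\begin{proof}
Put $\lambda=(hHL)^{-1/\rho}$. By $(M.2)$ and the choice of $\rho$,
\[
|D^\gamma f(X)|\leq C(hHL)^{|\gamma|}M_\gamma
\Big(\frac{M_N}{(\lambda\jb{X})^N}\Big)^{\rho}e^{M(m\jb{X})}.
\]
The infimum of the fraction over $N$ is $e^{-M(\lambda\jb{X})}$. Fix $l\in\NN$
with $2^l\rho\geq2$ and let $\mu=\lambda/H^l$. By (\ref{ass}),
$\rho M(\lambda t)\geq2M(\mu t)-C$. Hence, whenever $m\leq\mu$,
\[
|D^\gamma f(X)|\leq C(hHL)^{|\gamma|}M_\gamma e^{-M(\mu\jb{X})}.
\]
In the $(M_p)$ case $m$ is fixed, $h$ is arbitrarily small, and $\mu\to\infty$
as $h\to0$. In the $\{M_p\}$ case $h$ is fixed and we take $m=\mu$.
\end{proof}

\section{Anti-Wick quantization}

For $Y=(y,\eta)$ put $\GG_Y(x)=\pi^{-d/4}e^{ix\eta}e^{-|x-y|^2/2}$. The
Anti-Wick operator with symbol $a\in\Gamma^*$ is given by
\[
\jb{A_au,\overline v}=(2\pi)^{-d}\int a(Y)(u,\GG_Y)_{L^2}(\GG_Y,v)_{L^2}\,dY,
\qquad u,v\in\SSS^*(\RR^d).
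\]
Let $g(X)=\pi^{-d}e^{-|X|^2}$, so that $\hat g(\zeta)=e^{-|\zeta|^2/4}$. We
recall the classical computation of the Weyl symbol of $A_a$.

\begin{proposition}\label{weyl}
$A_a=(g*a)^w$ for every $a\in\Gamma^*$.
\end{proposition}
\begin{proof}
The projection $u\mapsto(u,\GG_Y)\GG_Y$ has the Weyl symbol
$W(\GG_Y,\GG_Y)(X)=2^de^{-|X-Y|^2}$. Thus
$(u,\GG_Y)(\GG_Y,v)=\int g(X-Y)W(u,v)(X)dX$. Multiply by $(2\pi)^{-d}a(Y)$ and
integrate in $Y$. Fubini's theorem applies because $W(u,v)\in\SSS^*$ and, by
(\ref{ass}), $(g*|a|)(X)\leq C\|a\|_{h,m}e^{M(2m\jb{X})}$.
\end{proof}

Call $\kappa\in\mathcal C^\infty(\RR^n)$ \emph{admissible} if for all $h,m>0$
there is $C$ such that
\begin{equation}\label{adm}
\int\jb{Y}^p|D^\gamma\kappa(Y)|e^{M(m\jb{Y})}dY\leq Ch^pA_p
\qquad\mbox{whenever }|\gamma|\leq p.
\end{equation}
By (\ref{ass}), if $|a|\leq Ce^{M(m\jb{\cdot})}$, then
$|\kappa|*|a|\leq Ce^{M(2m\jb{\cdot})}$ and $\kappa*a$ is smooth, with
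$D^\gamma(\kappa*a)=(D^\gamma\kappa)*a$. In particular, iterated convolutions of
$a$ with admissible functions converge absolutely and are associative.

\begin{lemma}\label{kern}
The gaussian $g$ is admissible, and so is every $\kappa$ with
$\hat\kappa\in\DD^{(A_p)}(\RR^n)$.
\end{lemma}
\begin{proof}
It is enough to show that for every $\varepsilon>0$
\begin{equation}\label{sup}
\jb{Y}^p|D^\gamma\kappa(Y)|\leq C_\varepsilon\varepsilon^pA_p,
\qquad|\gamma|\leq p,\ p\geq1.
\end{equation}
Indeed, (\ref{sup}) with $p+q+n+1$ in place of $p$, together with $(M.2)$, gives
\[
\jb{Y}^{p+n+1}|D^\gamma\kappa(Y)|\frac{(m\jb{Y})^q}{M_q}
\leq C(\varepsilon H^2)^pA_p\,(\varepsilon H^2Lm)^q\leq Ch^pA_p
\]
for small $\varepsilon$, and (\ref{adm}) follows on taking the supremum over $q$.

For the gaussian, note that $|e^{-(Y+z)^2}|\leq e^{|z|^2-|Y|^2/2}$ for
$z\in\CC^n$. Cauchy's inequality on the polydisc of radius $\sqrt p$ yields
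\[
|D^\gamma g(Y)|\leq\gamma!\,p^{-|\gamma|/2}e^{np-|Y|^2/2}
\leq p^{p/2}e^{np-|Y|^2/2}.
\]
Since $\jb{Y}^pe^{-|Y|^2/2}\leq p^{p/2}$, the left side of (\ref{sup}) is at
most $e^{np}p^p\leq e^{(n+1)p}p!$, and (\ref{seq}) applies.

Now let $\hat\kappa\in\DD^{(A_p)}$. By Cauchy's inequality on unit polydiscs,
there is $B\geq1$ such that $|D^\beta\zeta^\gamma|\leq\beta!B^p$ on
$\supp\hat\kappa$ for all $\beta$ and all $|\gamma|\leq p$. The Leibniz rule and
(\ref{seq}) give, for every $\varepsilon>0$,
\[
|Y_j^qD^\gamma\kappa(Y)|\leq\|D_j^q(\zeta^\gamma\hat\kappa)\|_{L^1}
\leq C_\varepsilon B^p\varepsilon^qA_q,\qquad q\in\NN,\ 1\leq j\leq n.
\]
We obtain (\ref{sup}) by taking $q=p$ when $|Y|\geq1$, and by taking $q=0$ and
using (\ref{seq}) when $|Y|<1$.
\end{proof}

The next lemma is the basic estimate. Near the point under consideration we let
the derivatives fall on the symbol, and away from it on the kernel.

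\begin{lemma}\label{main}
Let $\kappa$ be admissible, $h,m,K>0$ and $c=3nH$. There is $C$ such that, if a
polynomial $P$ and $N\in\NN$ satisfy
\[
|\hat\kappa(\zeta)-P(\zeta)|\leq K|\zeta|^N,\qquad\zeta\in\RR^n,
\]
then for all $a$ with $\|a\|_{h,m}<\infty$ and all $\gamma$, $X$
\[
\big|D^\gamma\big(\kappa*a-P(D)a\big)(X)\big|
\leq C\|a\|_{h,m}\,\Omega_{ch,cm}(|\gamma|+N,X).
\]
\end{lemma}
\begin{proof}
Assume $\|a\|_{h,m}=1$ and put $p=|\gamma|+N$. The constants below do not depend
on $a,P,N,\gamma,X$. Fix $\theta\in\DD^{(A_p)}(\RR^n)$ with $0\leq\theta\leq1$,
$\theta(Z)=1$ for $|Z|\leq1/4$ and $\theta(Z)=0$ for $|Z|\geq1/2$. Given $X$, let
\[
u(Z)=\theta\big((Z-X)/\jb{X}\big)\,a(Z).
\]
Since $a=u$ near $X$,
\begin{equation}\label{split}
D^\gamma\big(\kappa*a-P(D)a\big)(X)
=\FF^{-1}\big(\zeta^\gamma(\hat\kappa-P)\hat u\big)(X)
+\int D^\gamma\kappa(Y)\,(a-u)(X-Y)\,dY.
\end{equation}

The first term is at most $K\int|\zeta|^p|\hat u(\zeta)|d\zeta$ in modulus. On
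$\supp u$ we have $\jb{X}/2\leq\jb{Z}\leq2\jb{X}$. As $\rho\leq1$, the Leibniz
rule gives $\|D^\alpha u\|_{L^\infty}\leq C\,\Omega_{3h,2m}(|\alpha|,X)$. The
measure of $\supp u$ is at most $\jb{X}^n\leq Ce^{M(2m\jb{X})}$. So, by
(\ref{ass}),
\[
|\zeta|^q|\hat u(\zeta)|\leq n^q\max_j\|D_j^qu\|_{L^1}
\leq C\,\Omega_{3nh,2Hm}(q,X),\qquad q\in\NN.
\]
Use this with $q=p$ for $|\zeta|\leq1$ and with $q=p+n+1$ for $|\zeta|>1$. Since
$A_{p+n+1}\leq CH^pA_p$, we get
$\int|\zeta|^p|\hat u(\zeta)|d\zeta\leq C\,\Omega_{ch,cm}(p,X)$.

In the second term of (\ref{split}) the integrand vanishes unless
$\jb{X}\leq4|Y|$, and then $|(a-u)(X-Y)|\leq|a(X-Y)|\leq e^{M(5m\jb{Y})}$. By
(\ref{adm}), this term is bounded by
\[
\int\Big(\frac{4\jb{Y}}{\jb{X}}\Big)^p|D^\gamma\kappa(Y)|e^{M(5m\jb{Y})}dY
\leq C(4h)^pA_p\jb{X}^{-p}\leq C\,\Omega_{ch,cm}(p,X).\qedhere
\]
\end{proof}

The following theorem is \cite[Theorem 3.1]{PP}, with the additional information
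that the regularizing operator which appears there can be taken to be zero.

\begin{theorem}\label{direct}
Let $a\in\Gamma^*$. Then $b=g*a$ belongs to $\Gamma^*$, $A_a=b^w$, and
$b\sim\sum_jp_j$ in $FS^{*,\infty}_{A_p,A_p,\rho}(\RR^{2d})$, where
\[
p_j=\frac{\Delta^ja}{4^jj!}
=\sum_{2j-1\leq|\alpha+\beta|\leq2j}\frac{c_{\alpha,\beta}}{\alpha!\beta!}
\partial^\alpha_\xi\partial^\beta_xa,\qquad
c_{\alpha,\beta}=\frac1{\pi^d}\int\eta^\alpha y^\beta
e^{-|y|^2-|\eta|^2}dyd\eta.
\]
\end{theorem}
\begin{proof}
The numbers $c_{\alpha,\beta}/(\alpha!\beta!)$ are the Taylor coefficients of
$\int e^{YZ}g(Y)dY=e^{Z^2/4}$, so the two expressions for $p_j$ agree. Let
$P_N(\zeta)=\sum_{j<N}(-|\zeta|^2/4)^j/j!$, with $P_0=0$. Then
$P_N(D)a=\sum_{j<N}p_j$, and Taylor's formula for $e^{-t}$, $t\geq0$, gives
$|\hat g(\zeta)-P_N(\zeta)|\leq|\zeta|^{2N}$. By lemma \ref{main},
\[
\Big|D^\gamma\Big(b-\sum_{j<N}p_j\Big)(X)\Big|
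\leq C\|a\|_{h,m}\,\Omega_{ch,cm}(|\gamma|+2N,X),\qquad N\in\NN.
\]
For $N=0$ this says that $b\in\Gamma^*$. The same bound holds for
$D^\gamma p_N$, because $\Delta^N$ is a sum of $n^N$ derivatives of order $2N$.
This proves (\ref{asym}), and $A_a=b^w$ is proposition \ref{weyl}.
\end{proof}

We turn to the converse, \cite[Theorem 3.2]{PP}. Fix
$\chi\in\DD^{(A_p)}(\RR^n)$ with $0\leq\chi\leq1$ and $\chi=1$ on the unit ball,
and define $\kappa_0$ and $\kappa_1$ by
\[
\hat\kappa_0(\zeta)=\chi(\zeta),\qquad
\hat\kappa_1(\zeta)=\chi(\zeta)e^{|\zeta|^2/4}.
\]
Both functions are admissible by lemma \ref{kern}, and $g*\kappa_1=\kappa_0$.

\begin{theorem}\label{converse}
Let $b\in\Gamma^*$. Then $a=\kappa_1*b$ belongs to $\Gamma^*$ and $b^w=A_a+T$,
where $T$ is $*$-regularizing.
\end{theorem}
\begin{proof}
Since $\hat\kappa_1$ is bounded, lemma \ref{main} with $P=0$ and $N=0$ shows
that $a\in\Gamma^*$. By proposition \ref{weyl}, $b^w-A_a=(b-\kappa_0*b)^w$. Now
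$|\hat\kappa_0(\zeta)-1|\leq|\zeta|^N$ for every $N\in\NN$. So lemma \ref{main}
with $P=1$ shows that $b-\kappa_0*b$ satisfies the hypothesis of lemma
\ref{small}. Hence $b-\kappa_0*b\in\SSS^*$.
\end{proof}

\begin{remark}
The symbol $a$ depends linearly on $b$, and it is unique modulo $\SSS^*$. Indeed,
if $f\in\Gamma^*$ and $g*f\in\SSS^*$, then
$f=(f-\kappa_0*f)+\kappa_1*(g*f)\in\SSS^*$.
\end{remark}

\section{Convolution with the gaussian kernel}

An ultradistribution $G\in\DD'^*$ is \emph{integrable} if
$|\jb{G,\psi}|\leq C\sigma_{r,0}(\psi)$ for some $r$, some $C$ and all
$\psi\in\DD^*$. The integrable ultradistributions form the space denoted in
\cite{PP} by $\DD'^{(M_p)}_{L^1}$, resp.\ $\tilde\DD'^{\{M_p\}}_{L^1}$, and they
are tempered. For such $G$ one has $\jb{G,1}=\lim_{l\to\infty}\jb{G,\omega_l}$,
where $\omega_l=\omega(\cdot/l)$ and $\omega\in\DD^*$ is a cutoff function equal
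to $1$ on the unit ball. By definition, the convolution of
$S,T\in\DD'^*(\RR^d)$ exists if $G_\varphi=(S(x)\otimes T(y))\varphi(x+y)$ is
integrable on $\RR^{2d}$ for each $\varphi\in\DD^*(\RR^d)$, and then
$\jb{S*T,\varphi}=\jb{G_\varphi,1}$.

Following \cite{PP}, let
\[
B^*=\{U\in\DD'^*(\RR^d)\,|\,\cosh(k|x|)U\in\SSS'^*\mbox{ for all }k\geq0\},
\]
and let $A^*$ be the space of entire functions $f$ on $\CC^d$ with the following
property: for each $k>0$, the bound $|f(\xi+i\eta)|\leq Ce^{M(h|\eta|)}$,
$|\xi|\leq k$, $\eta\in\RR^d$, holds for some, resp.\ for every, $h>0$, with $C$
depending on $k$ and $h$. For real $s\neq0$ put
\[
B^*_s=e^{-s|x|^2}B^*,\qquad A^*_s=\{e^{s|x|^2}f_{|\RR^d}\,|\,f\in A^*\}.
\]
The Laplace transform is $\LL(U)(\xi+i\eta)=\FF(e^{-\xi\,\cdot}U)(\eta)$.

We first describe $B^*$ in local terms. Fix $\theta\in\DD^*(\RR^d)$ whose
translates $\theta_j=\theta(\cdot-j)$, $j\in\ZZ^d$, have sum $1$. For instance,
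convolve the characteristic function of $[0,1)^d$ with a test function of
integral $1$.

\begin{lemma}\label{decay}
For $U\in\DD'^*(\RR^d)$ the following conditions are equivalent:
\begin{itemize}
\item[i)] $U\in B^*$;
\item[ii)] $\sup_{t\in\RR^d}e^{k|t|}|\jb{U,\psi(\cdot-t)}|<\infty$ for all $k>0$
and $\psi\in\DD^*$;
\item[iii)] for each $k\geq0$ there are $r$ and $C$ such that
$|\jb{U,\theta_jf}|\leq Ce^{-|j|}\sigma_{r,k}(f)$ for all $j\in\ZZ^d$ and
$f\in\EE^*$.
\end{itemize}
\end{lemma}
\begin{proof}
The entire function $q(z)=\sum_lk^{2l}(z^2)^l/(2l)!$ extends $\cosh(k|x|)$ and
satisfies $|q(z)|\leq e^{k|z|}$. Hence $|q(z)|+|\nabla q(z)|\leq Ce^{k|x|}$ when
$x\in\RR^d$ and $|z-x|\leq1$. As $q(x)\geq e^{k|x|}/2$, there is $\delta>0$,
independent of $x$, such that $|q(z)|\geq e^{k|x|}/4$ for $|z-x|\leq\delta$.
Cauchy's inequality and (\ref{seq}) give, for every $h>0$,
\begin{equation}\label{cosh}
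|D^\alpha(q^{\pm1})(x)|\leq C_hh^{|\alpha|}M_\alpha e^{\pm k|x|}.
\end{equation}

$i)\Rightarrow ii)$. Let $\psi_t=e^{k|t|/2}\psi(\cdot-t)/q$. On its support
$|t|\leq|x|+C$, so (\ref{cosh}) gives
$|D^\alpha\psi_t(x)|\leq Ch^{|\alpha|}M_\alpha e^{-k|x|/2}$ for every, resp.\ for
some, $h$, uniformly in $t$. Thus the $\psi_t$ form a bounded subset of $\SSS^*$,
and $e^{k|t|/2}\jb{U,\psi(\cdot-t)}=\jb{qU,\psi_t}$ is bounded. Here $k>0$ is
arbitrary.

$ii)\Rightarrow iii)$. The functionals
$\psi\mapsto e^{(k+1)|j|}\jb{U,\psi(\cdot-j)}$, $j\in\ZZ^d$, are pointwise
bounded on $\DD^*_K$, where $K$ is a closed ball containing $\supp\theta$. By the
Banach--Steinhaus theorem they are all dominated by one norm $C\sigma_{2r,0}$.
Apply them to $\psi=\theta f(\cdot+j)$, for which (\ref{leib}) gives
$\sigma_{2r,0}(\psi)\leq\sigma_{r,-k}(\theta)\,e^{k|j|}\sigma_{r,k}(f)$.

$iii)\Rightarrow i)$. Summing over $j$ and using (\ref{leib}) and (\ref{cosh}),
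we get $|\jb{qU,\psi}|\leq C\sigma_{r,k}(q\psi)\leq C\sigma_{r/2,0}(\psi)$ for
$\psi\in\DD^*$. So $qU$ is integrable, hence tempered.
\end{proof}

We can now prove \cite[Theorem 4.3]{PP}.

\begin{theorem}
Let $s\in\RR\setminus\{0\}$.
\begin{itemize}
\item[a)] An ultradistribution $S\in\DD'^*$ is convolvable with $e^{s|\cdot|^2}$
if and only if $S\in B^*_s$.
\item[b)] $\LL$ is a bijection of $B^*$ onto $A^*$. If $U\in B^*$ and
$\zeta\in\CC^d$, then $e^{-\zeta\,\cdot}U$ is integrable and
$\LL(U)(\zeta)=\jb{e^{-\zeta\,\cdot}U,1}$.
\item[c)] $S\mapsto S*e^{s|\cdot|^2}$ is a bijection of $B^*_s$ onto $A^*_s$, and
$(S*e^{s|\cdot|^2})(x)=e^{s|x|^2}\LL(e^{s|\cdot|^2}S)(2sx)$.
\end{itemize}
\end{theorem}
\begin{proof}
We begin with $b)$. Let $U\in B^*$, $k>0$ and $\zeta=\xi+i\eta$ with
$|\xi|\leq k$. Denote by $2r$ the sequence given by lemma \ref{decay} $iii)$. We
have $\sigma_{r,k}(e^{-\zeta\,\cdot})\leq E(\zeta)$, where
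$E(\zeta)=\sup_p|\zeta|^p/(R_pM_p)$. So, by (\ref{leib}),
\begin{equation}\label{term}
|\jb{U,\theta_je^{-\zeta\,\cdot}f}|\leq Ce^{-|j|}E(\zeta)\,\sigma_{r,0}(f),
\qquad f\in\EE^*,\ j\in\ZZ^d,\ |\xi|\leq k.
\end{equation}
Summation over $j$ shows that $e^{-\zeta\,\cdot}U$ is integrable. The sequence
$r$ is constant, resp.\ tends to infinity. Hence, by (\ref{ass}),
$E(\zeta)\leq Ce^{M(h|\eta|)}$ on $|\xi|\leq k$ for some, resp.\ for every, $h$.
By (\ref{term}) with $f=1$, the series of entire functions
\[
F(\zeta)=\sum_j\jb{U,\theta_je^{-\zeta\,\cdot}}
\]
therefore converges locally uniformly, and $F\in A^*$. Dominated convergence in
$j$ gives
\begin{equation}\label{lim}
\jb{U,e^{-\zeta\,\cdot}f_l}\longrightarrow F(\zeta)
\end{equation}
whenever the $f_l\in\DD^*$ are bounded in each norm $\sigma_{r,0}$ and, on each
compact set, are equal to $1$ for large $l$. In particular
$\jb{e^{-\zeta\,\cdot}U,1}=F(\zeta)$. By (\ref{term}), the continuous extension
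of $e^{-\xi\,\cdot}U$ to $\SSS^*$ is
$f\mapsto\sum_j\jb{U,\theta_je^{-\xi\,\cdot}f}$. So, for $\varphi\in\SSS^*$,
\[
\jb{e^{-\xi\,\cdot}U,\hat\varphi}
=\sum_j\int\jb{U,\theta_je^{-(\xi+i\eta)\,\cdot}}\varphi(\eta)\,d\eta
=\int F(\xi+i\eta)\varphi(\eta)\,d\eta.
\]
Thus $\LL(U)=F$. The mapping $\LL$ is injective because $\FF$ is.

To prove surjectivity, let $f\in A^*$ and put
$U_\xi=e^{\xi\,\cdot}\FF^{-1}(f(\xi+i\,\cdot))\in\DD'^*$. For $\psi\in\DD^*$ let
$\Psi(\zeta)=\int e^{\zeta x}\psi(x)dx$. Then
\begin{equation}\label{inv}
\jb{U_\xi,\psi(\cdot-t)}
=(2\pi)^{-d}\int e^{(\xi+i\eta)t}(f\Psi)(\xi+i\eta)\,d\eta.
\end{equation}
For $|\xi|\leq k$, integration by parts gives
$|\zeta^\alpha\Psi(\zeta)|\leq C\|D^\alpha\psi\|_{L^\infty}$ for all $\alpha$,
whence $|\Psi(\zeta)|\leq Ce^{-M(h|\eta|)}$ for every, resp.\ for some, $h$. By
(\ref{ass}), $|(f\Psi)(\zeta)|\leq Ce^{-M(h'|\eta|)}$ on $|\xi|\leq k$ for some
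$h'>0$. Cauchy's theorem, applied in one variable at a time, now shows that
(\ref{inv}) does not depend on $\xi$. So all $U_\xi$ are equal to one
ultradistribution $U$. Choosing $\xi=-kt/|t|$ in (\ref{inv}) for $t\neq0$, we
obtain condition $ii)$ of lemma \ref{decay}. Hence $U\in B^*$, and $\LL(U)=f$ by
the definition of $U_\xi$.

We pass to $a)$. Let $S\in\DD'^*$, $U=e^{s|\cdot|^2}S$ and
$G_\varphi=(S(x)\otimes e^{s|y|^2})\varphi(x+y)$. For $\Phi\in\DD^*(\RR^{2d})$,
the substitution $y=z-x$ and Fubini's theorem give
\begin{equation}\label{id}
\jb{G_\varphi,\Phi}=\int\varphi(z)e^{s|z|^2}
\big\langle U(x),e^{-2szx}\Phi(x,z-x)\big\rangle\,dz.
\end{equation}

Suppose that the convolution exists, and let $\psi\in\DD^*$ and $k>0$. Take a
real $\varphi\in\DD^*$ equal to $1$ for $|z|\leq k/(2|s|)+2$, and put
\[
\Phi_0(x,y)=\psi(x)\varphi(x+y)e^{2sx(x+y)},\qquad
\Phi_t(x,y)=\Phi_0(x-t,y+t).
\]
The norms $\sigma_{r,0}$ are translation invariant, so $\jb{G_\varphi,\Phi_t}$ is
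a bounded function of $t$. On the other hand, (\ref{id}) reads
\[
\jb{G_\varphi,\Phi_t}
=\jb{U,\psi(\cdot-t)}\int\varphi(z)^2e^{s|z|^2}e^{-2stz}dz.
\]
For each $t$, the ball $|z|\leq k/(2|s|)+2$ contains a ball of radius $1$ on
which $-2stz\geq k|t|$. So the last integral is at least $e^{k|t|}/C$. This is
condition $ii)$ of lemma \ref{decay}, and therefore $S\in B^*_s$.

Conversely, let $U\in B^*$. The function $f(x)=\Phi(x,z-x)$ satisfies
$\sigma_{r,0}(f)\leq\sigma_{r/2,0}(\Phi)$. Apply (\ref{term}) with $\zeta=2sz$
and with $k$ so large that $|2sz|\leq k$ on $\supp\varphi$. It shows that the
bracket in (\ref{id}) is bounded by $C\sigma_{r/2,0}(\Phi)$, uniformly for
$z\in\supp\varphi$. Hence $G_\varphi$ is integrable, and $a)$ is proved.

For $c)$, take $\Phi=\omega_l$ in (\ref{id}), with $\omega$ a cutoff function on
$\RR^{2d}$. By the bound just obtained, the brackets are bounded uniformly in $l$
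and $z\in\supp\varphi$. By (\ref{lim}) they tend to $\LL(U)(2sz)$. Thus
\[
\jb{S*e^{s|\cdot|^2},\varphi}=\int\varphi(z)e^{s|z|^2}\LL(U)(2sz)\,dz,
\]
which is the stated formula. The bijectivity follows from $b)$, since
$f\mapsto f(2s\,\cdot)$ is a bijection of $A^*$ and an entire function is
determined by its restriction to $\RR^d$.
\end{proof}

\end{document}
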